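\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pk}{\mathsf{P}}
\newcommand{\Disk}{\mathsf{Disk}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Emb}{\mathsf{Emb}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Hard}{\mathsf{Hard}}
\newcommand{\Ctr}{\mathsf{Ctr}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\hocolim}{hocolim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
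\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\textsc{Not too little discs on Riemannian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calaque and Carmona proved that locally constant prefactorization algebras on euclidean discs of radius $>R$ are $\E_n$-algebras. We extend their theorem to curved spaces and to bounded ranges of scales. On a Riemannian manifold $M$ of bounded geometry, the localized operad of balls with radii between $R$ and $L$ agrees with $\E_M$ in arity $k$ exactly when $kR<L$. Here $L$ is bounded by a constant that depends only on $M$. The constant is infinite for homogeneous Hadamard manifolds, and an example shows that homogeneity cannot be dropped. When discs of arbitrary shape are allowed, we determine all complete manifolds of dimension at least two on which the large discs recover $\E_M$.
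\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection*{Topological observables on a manifold}

In the formalism of Costello--Gwilliam \cite{CG}, a field theory on an $n$-manifold $M$ attaches an object of observables to each open disc, and a product to each inclusion of disjoint discs in a larger one. These data form an algebra over a colored operad $\Disk(M)$. The theory is topological when the algebra is \emph{locally constant}, that is, when every inclusion of one disc in another induces an equivalence. Lurie \cite[Theorem 5.4.5.9]{HA} identified such algebras with the algebras over an $\infty$-operad $\E_M$, which is thus the localization of $\Disk(M)$ at its unary operations. When $M$ is homeomorphic to $\R^n$, it is the little discs operad $\E_n$.

\subsection*{Cutoffs}

An effective theory, or a lattice model, only provides observables above some length scale $R$. Calaque--Carmona \cite[Theorems 2.3 and 2.4]{CC} proved that on $\R^n$ nothing is lost: the round discs of radius $>R$ still localize to $\E_n$. Their proof inflates configurations by dilations, and they point out that, unlike Lurie's, it is tied to euclidean space. It also uses discs of arbitrarily large radius. More recently, Arakawa--Carmona--Pratali \cite{ACP} developed localization criteria indexed by trees. They applied them to lattices, to cones on lattices (which model spheres), and to Minkowski spacetime.

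\medskip

To our knowledge, two questions have remained open. Which manifolds satisfy such a theorem? And how much of $\E_M$ is visible in a bounded window of scales? On a closed manifold the second question cannot be avoided, since there are no arbitrarily large balls.

\subsection*{Main results and organization of the paper}

Our main result is Theorem \ref{thm:main}, in Section \ref{sec:window}. Let $M$ have bounded geometry, and let $\D^{R,L}(M)$ be the operad of geodesic balls with radius in $(R,L)$. There is $L_0>0$, depending only on $M$, such that for $0\le R<L\le L_0$
\[
\text{the localization of $\D^{R,L}(M)$ agrees with $\E_M$ in arity $k$}\quad\Longleftrightarrow\quad kR<L.
\]
In particular, the threshold has no curvature correction. We can take $L_0=\infty$ for every homogeneous Hadamard manifold, such as euclidean space, hyperbolic space, or any symmetric space of noncompact type. The theorem of Calaque--Carmona is the case $M=\R^n$, $L=\infty$.

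The reduction to spaces of nested balls follows \cite{CC}. In place of dilations we use the stress method of Baryshnikov--Bubenik--Kahle \cite{BBK} for hard spheres. The threshold $kR=L$ appears in the work of Alpert \cite[\S7]{Al} on equal discs in a euclidean disc. Nested balls in a curved space bring a new difficulty, because the contents of a ball can exert a net force on it. We control these forces uniformly in the depth of the nesting.

\medskip

Section \ref{sec:shape} treats discs of arbitrary shape that contain an embedded closed ball of radius $R$. On a complete manifold of dimension $\ge2$, they localize to $\E_M$ if and only if the injectivity radius exceeds $R$ on an unbounded set (Theorem \ref{thm:thick}). No assumption on the curvature or the topology is needed.

\medskip

Section \ref{sec:appl} contains an application: a locally constant prefactorization category on the plane determines a braided monoidal category as soon as $L>4R$.

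\medskip

Appendix \ref{app:loc} explains how to study operadic localizations one arity at a time. Appendix \ref{app:counter} disproves the natural guess that the round discs theorem holds on all Hadamard manifolds. The counterexample has dimension three. We do not settle the case of Hadamard surfaces, nor do we compute the best $L_0$ for a general manifold.

\section{Little discs in a window of scales}\label{sec:window}

Manifolds are connected, without boundary, and of dimension $n\ge1$. The colors of $\Disk(M)$ are the open subsets homeomorphic to $\R^n$. There is one operation $(U_1,\dots,U_k)\to U$, for $k\ge0$, if the $U_i$ are disjoint subsets of $U$, and none otherwise. We identify a family $\U$ of discs with the full suboperad that it spans, and write $\Loc\U$ for its localization, as an $\infty$-operad, at all unary operations. Lurie's theorem gives a morphism
\[
\gamma\colon\Loc\U\longrightarrow\Loc\Disk(M)\simeq\E_M,
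\]
which is essentially surjective when $\U$ is nonempty. We call $\gamma$ an \emph{equivalence in arity $k$} if it induces equivalences on all spaces of $k$-ary operations.

\begin{defn}
Let $M$ be a complete Riemannian manifold and $0\le R<L\le\inj(M)$. We denote by $\D^{R,L}(M)$ the family of open balls $B(x,r)$ with $R<r<L$.
\end{defn}

We say that $M$ has \emph{bounded geometry} if it is complete, $\inj(M)>0$, and the curvature tensor and each of its covariant derivatives are bounded. Closed manifolds and homogeneous manifolds are examples. A \emph{Hadamard manifold} is a complete simply connected manifold of nonpositive sectional curvature. It is diffeomorphic to $\R^n$, and its distance function is convex.

\begin{thm}\label{thm:alg}
Let $M$ be a homogeneous Hadamard manifold and $0\le R<L\le\infty$. The functor
\[
\gamma^*\colon\Alg_{\E_n}(\V)\longrightarrow\Alg^{\mathsf{lc}}_{\D^{R,L}(M)}(\V)
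\]
to locally constant algebras is an equivalence for every symmetric monoidal $\infty$-category $\V$ if and only if $R=0$ or $L=\infty$.
\end{thm}

The symmetric monoidal envelope of an $\infty$-operad corepresents its algebras, and has the spaces of operations among its mapping spaces. Hence $\gamma^*$ is an equivalence for all $\V$ exactly when $\gamma$ is an equivalence. Theorem \ref{thm:alg} is therefore a consequence of the following statement.

\begin{thm}\label{thm:main}
Let $M$ have bounded geometry. There is $0<L_0\le\inj(M)$ such that, for all $0\le R<L\le L_0$ and all $k\ge0$, the morphism
\[
\gamma\colon\Loc\D^{R,L}(M)\longrightarrow\E_M
\]
is an equivalence in arity $k$ if and only if $kR<L$. If $M$ is a homogeneous Hadamard manifold, one can take $L_0=\infty$.
\end{thm}

The proof occupies the rest of this section. We first pass from posets of balls to spaces of balls (Subsection \ref{ss:nested}). We then show that nested balls cannot jam when $kR<L$ (Subsections \ref{ss:stress} and \ref{ss:curved}).

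\subsection{Nested configurations}\label{ss:nested}

Trees are finite and rooted, with root $o$. A \emph{leaf} is a vertex without children. A tree is \emph{reduced} if no vertex has exactly one child.

\begin{defn}
A \emph{$\U$-coloring} of a tree $T$ assigns a disc $U_e\in\U$ to each vertex $e$, so that the discs of the children of any vertex $f$ are disjoint subsets of $U_f$. Colorings form a poset $\Col_\U(T)$ under vertexwise inclusion.
\end{defn}

Deleting a vertex $f$ with a single child $e$ does not change the homotopy type of $\Col_\U(T)$. Indeed, the forgetful map has the section $U_f:=U_e$, and the resulting idempotent is $\le\id$. So it suffices to study reduced trees.

We will repeatedly use Lurie's Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}, in the following form.
\begin{itemize}
\item[(SvK)] Let $U\mapsto O_U$ be a monotone map from a poset to the open subsets of a space $Z$. If $\{U: z\in O_U\}$ is cofiltered for every $z\in Z$, then $\hocolim_UO_U\to Z$ is a weak equivalence.
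\end{itemize}

For radii below the injectivity radius, $B(x,r)\subseteq B(y,s)$ if and only if $d(x,y)\le s-r$, and the two balls are disjoint if and only if $d(x,y)\ge r+s$. To a point $(x_e,r_e)_{e}$ of $(M\times(R,L))^T$ we associate the \emph{gaps}
\[
c_e=r_f-r_e-d(x_e,x_f),\qquad c_{ee'}=d(x_e,x_{e'})-r_e-r_{e'},
\]
where $e,e'$ are distinct children of $f$. The $\D^{R,L}(M)$-colorings are the points with all gaps $\ge0$. Let $Z^{R,L}(T)$ be the open subspace where all gaps are $>0$. In any coloring, the triangle inequality gives
\begin{equation}\label{eq:add}
r_e+r_{e'}\le r_f.
\end{equation}

\begin{lem}\label{lem:space}
There is a weak equivalence $|\Col_{\D^{R,L}(M)}(T)|\simeq Z^{R,L}(T)$, natural in $R$.
\end{lem}
\begin{proof}
For a coloring $U$, let $O_U\subseteq Z^{R,L}(T)$ be defined by $\overline B(x_e,r_e)\subset U_e$ for all $e$. Given $z\in Z^{R,L}(T)$, adding a small $\varepsilon>0$ to all its radii gives a coloring $U$ with $z\in O_U$. Every coloring with this property lies above one of these. So (SvK) applies, and it remains to see that $O_U$ is weakly contractible.

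Let $K\subseteq O_U$ be compact. Decrease the radius of each $U_e$ by $\varepsilon(1+\operatorname{depth}e)$. For small $\varepsilon$ we obtain a point $z'\in O_U$ whose balls contain the corresponding balls of every $z\in K$. Enlarge the balls of $z$ to those of $z'$ one at a time, parents before children. To do so, move the center along the minimizing geodesic and interpolate the radius linearly. Each ball only grows and stays inside its target, so all gaps remain positive. This contracts $K$ in $O_U$.
\end{proof}

\subsection{Stresses}\label{ss:stress}

In this subsection and the next, $T$ is a reduced tree with $k\ge2$ leaves. We fix a coloring of $T$ by balls of radius $<\frac14\inj(M)$, and a number $S>0$. By \eqref{eq:add}, a vanishing gap involves two distinct centers, so it is a smooth function near our coloring.

\begin{defn}
A \emph{stress of level $S$} consists of nonnegative weights $w_e$ and $w_{ee'}$ for the vanishing gaps, and $p_\ell$ for the leaves with $r_\ell\le S$. They must not all be zero, and the differential of
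\[
\sum w_ec_e+\sum w_{ee'}c_{ee'}+\sum p_\ell r_\ell
\]
with respect to the variables $(x_e,r_e)_{e\ne o}$ must vanish. All other weights are set to zero, and the corresponding terms are omitted from sums.
\end{defn}

Our goal is to show that a stress of level $S$ forces $r_o\le kS$. Fix such a stress. For a vertex $f$ that is not a leaf, define its \emph{pressure} and its \emph{force} by
\[
p_f=\sum_ew_e,\qquad F_f=\sum_ew_e\nabla_{x_f}d(x_e,x_f)\in T_{x_f}M.
\]
Here and below, $e$ and $e'$ run over the children of $f$. For a leaf put $F_\ell=0$. Thus $|F_f|\le p_f$ for every vertex. Let $\sigma_f$ be $S$ times the number of leaves of the subtree rooted at $f$.

Differentiation in $r_e$ gives
\begin{equation}\label{eq:pressure}
p_e=w_e+\sum_{e'}w_{ee'}.
\end{equation}
In particular, some vertex has positive pressure. Differentiation in the $x_e$ shows that, whenever $x_f$ and the $x_e$ move with velocities $v_f$ and $v_e$, the rates of change $\dot d$ of the distances satisfy
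\begin{equation}\label{eq:work}
\sum_{\{e,e'\}}w_{ee'}\,\dot d(x_e,x_{e'})-\sum_ew_e\,\dot d(x_e,x_f)=\sum_e\langle F_e,v_e\rangle-\langle F_f,v_f\rangle.
\end{equation}

\paragraph{Pushing away from one ball.}
Fix a child $a$ of $f$. For $e\ne a$, let $\theta_{ee'}$ be the angle at $x_e$ between the geodesics to $x_a$ and to $x_{e'}$, and define $\theta_{ef}$ in the same way. Put
\[
D_a=\sum_{\{e,e'\}\not\ni a}w_{ee'}(\cos\theta_{ee'}+\cos\theta_{e'e})+\sum_{e\ne a}w_e(1-\cos\theta_{ef}),\qquad G=\sum_e|F_e|.
\]
Keep $x_a$ and $x_f$ fixed, and move every other $x_e$ radially away from $x_a$ at unit speed. By the first variation formula and \eqref{eq:pressure}, the left side of \eqref{eq:work} is $p_a-p_f+D_a$. The right side is at most $G-|F_a|$. Hence
\begin{equation}\label{eq:push}
p_a+|F_a|\le p_f+G-D_a.
\end{equation}

\begin{prop}\label{prop:homog}
If $M$ is a homogeneous Hadamard manifold, a stress of level $S$ forces $r_o\le kS$.
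\end{prop}
\begin{proof}
We prove three statements for each vertex $f$, by induction from the leaves:
\begin{itemize}
\item[(i)] $F_f=0$;
\item[(ii)] $p_e\le p_f$ for every child $e$;
\item[(iii)] $r_f\le\sigma_f$ if $p_f>0$.
\end{itemize}
They hold for leaves. They imply the proposition, because (ii) gives $p_o>0$.

Apply \eqref{eq:work} to the velocities given by a Killing field $X$. We get $\langle F_f,X(x_f)\rangle=0$. Killing fields span $T_{x_f}M$, so (i) holds. Two angles of a geodesic triangle in $M$ add up to at most $\pi$, so $D_a\ge0$. Since $G=0$, (ii) follows from \eqref{eq:push}.

Suppose that $p_f>0$. Join two children when $w_{ee'}>0$, and let $\Gamma$ be a component of this graph on which some $w_e$ is positive. Apply \eqref{eq:work}, moving only the centers in $\Gamma$, again by Killing fields. This gives $\sum_{e\in\Gamma}w_e\nabla_{x_f}d(x_e,x_f)=0$. So $x_f$ minimizes the convex function
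\[
y\longmapsto\sum_{e\in\Gamma}w_e\,(d(x_e,y)+r_e),
\]
and the minimum is $r_f\sum_\Gamma w_e$. Two intersecting closed balls of radii $s,s'$ lie in a closed ball of radius $s+s'$. Since $\Gamma$ is connected, there is therefore a point $y$ with $d(x_e,y)+r_e\le\sum_{e'\in\Gamma}r_{e'}$ for all $e\in\Gamma$ (compare \cite[\S7]{Al}). Thus $r_f\le\sum_\Gamma r_e$. Every $e\in\Gamma$ has $p_e>0$ by \eqref{eq:pressure}, so $r_f\le\sum_\Gamma\sigma_e\le\sigma_f$.
\end{proof}

\subsection{Stresses in variable curvature}\label{ss:curved}

Without Killing fields the forces need not vanish. We use instead vector fields that are close to dilations, with an error controlled by the terms of $D_a$.

\begin{lem}\label{lem:field}
Let $M$ have bounded geometry. There is $0<L_0\le\frac14\min(1,\inj(M))$ with the following property. Let $r<L_0$, $a\in B(c,r)$, and $v\in T_cM$ with $|v|\le1$. Then $B(c,r)$ is convex and carries a vector field $X$ with $X(c)=v$ and $|\nabla X|\le2$, such that for distinct $y,y'\in B(c,r)$ moving along $X$, the error
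\[
E=\dot d(y,y')-d(y,y')
\]
vanishes if $a\in\{y,y'\}$, and otherwise satisfies
\[
|E|\le\tfrac r2\min(1-\cos\theta,\ \cos\theta+\cos\theta').
\]
Here $\theta$ and $\theta'$ are the angles at $y$ and $y'$ of the triangle $a,y,y'$.
\end{lem}
\begin{proof}
We write $C$ for a constant that depends only on $M$, and take $r$ small in terms of $M$. Put $\rho=d(a,\cdot)$. For $u\in T_aM$ with $|u|\le2$, let $P_t$ be parallel transport along $a_t=\exp_a(tu)$. On $B(a,2r)$ set
\[
\phi_t=\exp_{a_t}\circ\, e^tP_t\circ\exp_a^{-1},\qquad X_u=\partial_t\phi_t|_{t=0}.
\]
At $a$ we have $X_u=u$ and $\nabla X_u=\id$. Bounded geometry gives $|\nabla X_u-\id|\le C\rho$. The map $u\mapsto X_u(c)$ is affine, its constant term has norm $<r$, and its linear part is within $O(r^2)$ of an isometry. So we can choose $u$ with $X_u(c)=v$, and we take $X=X_u$.

Normal coordinates at $a$ for the metric $g$ are also normal coordinates for each metric $e^{-2t}\phi_t^*g$. Therefore the tensor
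\[
h=\tfrac12\partial_t(e^{-2t}\phi_t^*g)|_{t=0}=\operatorname{sym}\nabla X_u-g
\]
satisfies $|h|\le C\rho^2$, and $h(\partial_\rho,\cdot)=0$ by the Gauss lemma.

Let $\zeta$ be the unit speed geodesic from $y$ to $y'$, so that $E=\int h(\zeta',\zeta')$. If $\zeta$ meets $a$, then $E=0$. Otherwise let $\vartheta$ be the angle between $\zeta'$ and $\partial_\rho$, and consider along $\zeta$ the functions
\[
\psi=\tfrac12\rho^2,\qquad b=\rho^2\sin^2\vartheta=2\psi-\psi'^2.
\]
We have $|h(\zeta',\zeta')|\le Cb$. Since $X_0=\nabla(\rho^2/2)$, the case $u=0$ of this estimate reads $|\psi''-1|\le Cb$. We use it twice.

First, $|b'|=|2\psi'(1-\psi'')|\le4Crb$. By Gr\"onwall's inequality, $b\le2b(0)\le16r^2(1-\cos\theta)$. Hence $|E|\le32Cr^3(1-\cos\theta)$.

Second, $\rho\rho''=\psi''-\cos^2\vartheta\ge\frac12\sin^2\vartheta$, so $b\le16r^3\rho''$. Since $\int\rho''=\cos\theta+\cos\theta'$, we get $|E|\le16Cr^3(\cos\theta+\cos\theta')$.

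It suffices to require in addition that $64CL_0^2\le1$.
\end{proof}

\begin{prop}\label{prop:curved}
Let $L_0$ be as in Lemma \ref{lem:field}. If $r_o<L_0$, a stress of level $S$ forces $r_o\le kS$.
\end{prop}
\begin{proof}
We may assume that $kS<\frac14$, so that all $r_f$ and $\sigma_f$ are less than $\frac14$. We prove by induction from the leaves that
\begin{equation}\label{eq:ind}
r_fp_f+(1-2r_f)|F_f|\le\sigma_f\,(p_f+|F_f|),
\end{equation}
and that $p_f=0$ implies $p_e=0$ for all children $e$. The second statement gives $p_o>0$. Since $1-2r_o\ge\sigma_o$, inequality \eqref{eq:ind} then gives $r_o\le\sigma_o=kS$.

Both statements hold for leaves. Let $f$ be another vertex, and choose a child $a$ that minimizes $D_a$. Write $D=D_a$, which is $\ge0$ by Lemma \ref{lem:field}. By \eqref{eq:push} and the induction hypothesis, $p_f+G-D\ge0$ and
\begin{equation}\label{eq:sum}
\sum_e\big(r_ep_e+(1-2r_e)|F_e|\big)\le\sigma_f\,(p_f+G-D).
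\end{equation}
In particular $\frac12G\le\frac14(p_f+G)$, that is, $G\le p_f$. If $p_f=0$, then \eqref{eq:push} shows that all $p_e$ vanish, and \eqref{eq:ind} is trivial.

Suppose that $p_f>0$. Put $\sigma=\max(\sigma_f,r_f/2)$ and $\lambda=1-2r_f-\sigma\in(0,1)$. Choose $v\in T_{x_f}M$ with $|v|=\lambda$ and $\langle F_f,v\rangle=-\lambda|F_f|$. Let $X$ be the field of Lemma \ref{lem:field} for the ball $B(x_f,r_f)$, the point $x_a$ and the vector $v$. Then
\[
|X(x_e)|\le\lambda+2(r_f-r_e)=1-2r_e-\sigma.
\]
Apply \eqref{eq:work} to $X$. Up to an error of at most $\frac{r_f}2D\le\sigma D$, its left side equals
\[
\sum w_{ee'}(r_e+r_{e'})-\sum w_e(r_f-r_e)=\sum_er_ep_e-r_fp_f.
\]
Together with \eqref{eq:sum}, this yields
\begin{align*}
r_fp_f+\lambda|F_f|&\le\sum_e\big(r_ep_e+(1-2r_e)|F_e|\big)-\sigma G+\sigma D\\
&\le\sigma(p_f+G-D)-\sigma G+\sigma D=\sigma p_f.
\end{align*}
It follows that $r_f\le\sigma$, so $\sigma=\sigma_f$. The last inequality is then \eqref{eq:ind}.
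\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $L_0=\infty$ if $M$ is a homogeneous Hadamard manifold, and $L_0$ as in Lemma \ref{lem:field} otherwise.

Suppose first that $kR\ge L$, so that $k\ge2$. By \eqref{eq:add}, a binary tree with $k$ leaves colored by balls of radius $>R$ has root radius $>kR$. So no such tree has a $\D^{R,L}(M)$-coloring. By Corollary \ref{cor:binary}, $\gamma$ is not an equivalence in arity $k$.

Now suppose that $kR<L$. The family $\D^{0,L}(M)$ is a basis of the topology. By Propositions \ref{prop:criterion} and \ref{prop:basis} and Lemma \ref{lem:space}, it suffices to show that
\[
Z^{R,L}(T)\subseteq Z^{0,L}(T)
\]
is a weak equivalence for every reduced tree with at most $k$ leaves. This is clear for the tree with one vertex. For any other tree, we deform a given compact family in $Z^{0,L}(T)$ into $Z^{R,L}(T)$, in such a way that its members in $Z^{R,L}(T)$ remain there.

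First increase all root radii to a common value $r\in(kR,L)$. Choose $R<S<r/k$, and let $0<\varepsilon<S$ be smaller than every radius in the family. Let $K$ be the compact set of colorings whose root ball occurs in the family and whose leaf radii are $\ge\varepsilon$. By Proposition \ref{prop:homog} or \ref{prop:curved}, no point of $K$ carries a stress of level $S$.

Recall Gordan's alternative: finitely many linear forms are simultaneously positive on some vector, unless a nontrivial nonnegative combination of them vanishes. So each point of $K$ has a tangent vector that fixes the root ball, and on which all vanishing gaps and all leaf radii $\le S$ have positive derivative. These conditions are convex and persist at nearby points. A partition of unity gives a compactly supported smooth vector field on $(M\times(0,L))^T$ that fixes the root ball and satisfies them on all of $K$.

Let the family flow along this field. No gap can reach $0$ and no leaf radius can reach $\varepsilon$, because its derivative would be positive at the first such time. So the family stays in $K\cap Z^{0,L}(T)$. By compactness, a leaf radius increases at a uniform positive rate as long as it is $\le S$. Thus a leaf radius $>R$ remains so, and after a finite time all radii are $>R$. \hfill$\Box$

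\section{Discs of arbitrary shape}\label{sec:shape}

Large balls in a general manifold need not be discs. We can instead impose the cutoff on discs of any shape. In this section $n\ge2$, and a \emph{smooth disc} is an open subset diffeomorphic to $\R^n$.

\begin{defn}
For a set $\K$ of compact subsets of a smooth manifold $M$, let $\Disk^\K(M)$ be the family of smooth discs that contain a member of $\K$. If $M$ is Riemannian and $R>0$, put $M_R=\{x:\inj(x)>R\}$. We write $\Disk^R(M)$ for the family associated with the closed balls $\overline B(x,R)$, $x\in M_R$.
\end{defn}

\begin{thm}\label{thm:thick}
Let $M$ be a complete Riemannian manifold of dimension $\ge2$. Then $\gamma\colon\Loc\Disk^R(M)\to\E_M$ is an equivalence if and only if $M_R$ is unbounded. In particular, for $R<\inj(M)$, it is an equivalence if and only if $M$ is noncompact.
\end{thm}

The sufficiency is a special case of a statement that involves no metric.

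\begin{thm}\label{thm:cutoff}
If every compact subset of $M$ is disjoint from some member of $\Disk^\K(M)$, then $\gamma\colon\Loc\Disk^\K(M)\to\E_M$ is an equivalence.
\end{thm}

\subsection{Enlarging families of discs}

For $V\subseteq M$ open, let $\Emb(V)$ be the space of smooth embeddings of the closed unit $n$-ball in $V$. We use two theorems of Palais \cite{P1,P2}. First, every element of $\Emb(\R^n)$ extends to a diffeomorphism of $\R^n$. Second, a continuous family $z(u)$ of embeddings of a compact manifold in $V$, indexed by $u\in[0,1]^d$, can be written $z(u)=\phi_u\circ z(0)$, where $\phi_u$ is a continuous family of diffeomorphisms of $V$ supported in one compact set.

We call a homotopy $z_t(u)$ of such a family \emph{enlarging} if the image of $z_t(u)$ always contains that of $z_0(u)$.

\begin{lem}\label{lem:enlarge}
Let $V$ be a smooth disc and $C\subset V$ compact. Every family $[0,1]^d\to\Emb(V)$ has an enlarging homotopy to a family whose images contain $C$ in their interiors.
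\end{lem}
\begin{proof}
Write $z(u)=\phi_uz(0)$. We may assume that $C$ contains the supports of the $\phi_u$, so that $\phi_u(C)=C$. Identify $V$ with $\R^n$ so that $z(0)$ is the standard inclusion, and take $z_t(u)=\phi_u\circ e^tz(0)$ for $t$ in a long enough interval.
\end{proof}

\subsection{Proof of Theorems \ref{thm:thick} and \ref{thm:cutoff}}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Fix a tree $T$. Write $\Col^\K\subseteq\Col$ for its colorings by $\Disk^\K(M)$ and by all smooth discs. By Propositions \ref{prop:criterion} and \ref{prop:basis}, it suffices to show that this inclusion is a weak equivalence.

Let $Z\subseteq\Emb(M)^T$ consist of the families in which siblings have disjoint images, contained in the interior of the image of their parent. Let $Z^\K\subseteq Z$ be the subspace where the interior of each leaf contains a member of $\K$. For a coloring $U$, put $\Phi(U)=\prod_e\Emb(U_e)$.

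\emph{Step 1: $Z^\K\simeq\hocolim_{\Col^\K}\Phi$.} Thin open collars around the images show that (SvK) applies to the sets $Z^\K\cap\Phi(U)$. It remains to see that $Z^\K\cap\Phi(U)\subseteq\Phi(U)$ is a weak equivalence for $U\in\Col^\K$. Given a cube in $\Phi(U)$, choose the homotopies of Lemma \ref{lem:enlarge} from the leaves to the root. For a leaf $\ell$, let $C$ be a member of $\K$ in $U_\ell$. For any other vertex, let $C$ be the union of the tracks of the homotopies of its children. Now run these homotopies in the opposite order, starting at the root. Points of $Z^\K$ stay in $Z^\K$, and the whole cube ends there. This proves the claim. The case $\K=\{\emptyset\}$ gives a compatible equivalence $Z\simeq\hocolim_{\Col}\Phi$.

\emph{Step 2: $Z^\K\subseteq Z$ is a weak equivalence.} Let $z(u)$ be a cube in $Z$. The leaves are disjoint, so $z_\ell(u)=\phi_uz_\ell(0)$ for all leaves $\ell$ and one family $\phi_u$ of diffeomorphisms of $M$. Let $C$ be a compact set containing their supports and the images of the $z_\ell(0)$. By hypothesis, there are disjoint smoothly embedded closed balls $A_\ell\subset M\setminus C$, each containing a member of $\K$.

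Since $n\ge2$, the complement of finitely many disjoint embedded closed balls in $M$ is connected. We can therefore join each $z_\ell(0)$ to $A_\ell$ by a thin tube, one after the other. This gives disjoint smooth discs $V_\ell$ containing $A_\ell$ and the image of $z_\ell(0)$. By radial expansion in each $V_\ell$, we obtain an isotopy $\psi_t$ of $M$ that is enlarging on each $z_\ell(0)$, and such that the interior of $\psi_1z_\ell(0)$ contains $A_\ell$.

The homotopy $\phi_u\psi_t\phi_u^{-1}z(u)$ stays in $Z$. It is enlarging on the leaves, so it preserves $Z^\K$. It ends in $Z^\K$, because $\phi_u$ fixes each $A_\ell$.

\emph{Step 3.} The space $\Emb(V)$ is naturally equivalent to the frame bundle of $V$. So $\Phi$ has nonempty values and sends all arrows to equivalences. By Step 1, the map $Z^\K\to Z$ is then the homotopy base change of $|\Col^\K|\to|\Col|$ along a map that is surjective on components. Step 2 concludes the proof.
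\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
If $M_R$ is unbounded, Theorem \ref{thm:cutoff} applies. If $M_R$ is empty, so is the operad. In the remaining case $M_R$ is relatively compact. The number of disjoint $R$-balls centered in it is then bounded, so trees with many leaves have no colorings. Apply Corollary \ref{cor:binary}.
\end{proof}

\begin{rem}
Theorem \ref{thm:cutoff} also covers the smooth discs that meet a given infinite closed discrete subset of $M$.
\end{rem}

\section{Application: braidings from a bounded range of scales}\label{sec:appl}

Let $\mathcal C$ be a complete $\infty$-category with $(d-1)$-truncated mapping spaces, equipped with its cartesian monoidal structure. A \emph{$k$-restricted} algebra over an $\infty$-operad $\mathcal O$ is a functor to $\mathcal C$ that satisfies the Segal condition and is defined on the full subcategory of $\mathcal O^\otimes$ spanned by tuples of length $\le k$. Barkan \cite{Ba} proved that restriction from $\E_n$-algebras to $(d+2)$-restricted $\E_n$-algebras in $\mathcal C$ is an equivalence.

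\begin{cor}
Let $M$ be a homogeneous Hadamard manifold and $L>(d+2)R$. Then
$\gamma^*\colon\Alg_{\E_n}(\mathcal C)\to\Alg^{\mathsf{lc}}_{\D^{R,L}(M)}(\mathcal C)$
has a canonical retraction. It sends $A$ to the unique $\E_n$-algebra that agrees with $A$ in arities $\le d+2$.
\end{cor}
\begin{proof}
View $A$ as an algebra over $\Loc\D^{R,L}(M)$ and restrict it to tuples of length $\le d+2$. By Theorem \ref{thm:main}, the result is a $(d+2)$-restricted $\E_n$-algebra. Now apply Barkan's theorem.
\end{proof}

For the $(2,1)$-category of small categories we have $d=2$. On the euclidean or the hyperbolic plane, a locally constant prefactorization category defined on radii between $R$ and $L>4R$ thus determines a braided monoidal category.

\appendix

\section{Localizations, one arity at a time}\label{app:loc}

We rely on two results.
\begin{itemize}
\item The category of operators $(\Loc\U)^\otimes$ is the $\infty$-categorical localization of $\U^\otimes$ at the arrows that lie over identities of $\Fin_*$ \cite[Corollary B.3]{CC}.
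\item The \emph{Rezk nerve} of a relative category $A$ is the simplicial space whose $p$-th term is the classifying space of the category of functors $[p]\to A$ and natural weak equivalences. A relative functor that induces a levelwise equivalence of Rezk nerves induces an equivalence of localizations \cite[Theorem 3.8]{MG}.
\end{itemize}
We also write $\Loc A$ for the localization of a relative category. A functor from $A$ to spaces is \emph{local} if it inverts the weak equivalences.

\begin{lem}\label{lem:kan}
Let $j\colon A\to B$ be a relative functor such that the left Kan extension $j_!$ preserves local functors. Then $j_!\Map_{\Loc A}(a,-)\simeq\Map_{\Loc B}(ja,-)$. The dual statement holds for presheaves.
\end{lem}
\begin{proof}
Both sides are local, and both corepresent evaluation at $ja$ on local functors.
\end{proof}

Let $\Pi_k$ be the poset of partitions of $\{1,\dots,k\}$, ordered by coarsening, with minimum $\hat0$ and maximum $\hat1$. Taking the set of blocks defines a functor $\Pi_k\to\Fin_*$. Put
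\[
\Pk_k(\U)=\Pi_k\times_{\Fin_*}\U^\otimes.
\]
This is a poset, whose elements are partitions with a disc attached to each block. Its weak equivalences are the arrows that do not change the partition.

\begin{lem}\label{lem:arity}
For $k\ge1$ we have $\Loc\Pk_k(\U)\simeq\Pi_k\times_{\Fin_*}(\Loc\U)^\otimes$. The spaces of nullary operations of $\Loc\U$ are contractible.
\end{lem}
\begin{proof}
Let $j\colon\U^{\mathrm{act}}\to\U^\otimes$ be the inclusion of the active arrows. For a presheaf $G$ and a tuple $U=(U_i)_{i\in I}$, the inert--active factorization gives $j_!G(U)=\coprod_{I'\subseteq I}G(U|_{I'})$. So Lemma \ref{lem:kan} applies. The summand $I'=I$ identifies $\Loc(\U^{\mathrm{act}})$ with the active part of $(\Loc\U)^\otimes$. The empty tuple is initial in $\U^{\mathrm{act}}$, hence in its localization. This proves the second claim.

Next let $j\colon\Pk_k(\U)\to\U^{\mathrm{act}}$ be the projection, and $V=(V_i)_{i\in J}$ a tuple. The components of the comma category $j/V$ are indexed by the maps $\varphi\colon\{1,\dots,k\}\to J$. Each has a terminal object $V_\varphi$, namely the partition into the nonempty fibers of $\varphi$, labelled by the $V_i$. Here we use the nullary operations of $\U$. Thus $j_!G(V)=\coprod_\varphi G(V_\varphi)$ for covariant $G$, and Lemma \ref{lem:kan} applies again. Taking for $\varphi$ the quotient map of a partition shows that the comparison functor is fully faithful. It is clearly essentially surjective.
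\end{proof}

For a poset $A$ over $\Pi_k$ and a chain $\tau\colon[p]\to\Pi_k$, let $A_\tau$ be the poset of lifts of $\tau$. The $p$-th term of the Rezk nerve of $A$ is $\coprod_\tau|A_\tau|$. This gives an aritywise form of the criteria in \cite{CC,ACP}.

\begin{prop}\label{prop:criterion}
Let $\U\subseteq\U'$. If $\Col_\U(T)\to\Col_{\U'}(T)$ is a weak equivalence for all trees with at most $k$ leaves, then $\Loc\U\to\Loc\U'$ is an equivalence in arity $k$.
\end{prop}
\begin{proof}
The case $k=0$ is in Lemma \ref{lem:arity}. For $k\ge1$, the blocks of the partitions in a chain $\tau$ form a forest with at most $k$ leaves, and $\Pk_k(\U)_\tau$ is the product of the posets $\Col_\U(T)$ over its trees. Hence $\Loc\Pk_k(\U)\simeq\Loc\Pk_k(\U')$. By Lemma \ref{lem:arity}, the $k$-ary operations are the morphisms lying over $\hat0\le\hat1$.
\end{proof}

The following fact is a version of the well-known principle that locally constant algebras are determined on a basis; see \cite{Ma,KSW}.

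\begin{prop}\label{prop:basis}
If $\U$ is a basis of the topology of $M$, then $\Col_\U(T)\to\Col_{\Disk(M)}(T)$ is a weak equivalence for every tree $T$.
\end{prop}
\begin{proof}
By (SvK), the poset of $m$-tuples of disjoint members of $\U$ in an open set $V$ has the homotopy type of $\Conf_m(V)$, naturally in $V$ and $\U$. This settles the tree with one vertex.

In any other tree, choose a vertex $f$ whose $m\ge1$ children are all leaves, and remove them to obtain $T'$. Then $|\Col_\U(T)|$ is the homotopy colimit of $U\mapsto\Conf_m(U_f)$ over $\Col_\U(T')$. This functor inverts all arrows, because an embedding $\R^n\to\R^n$ is isotopic to a homeomorphism \cite{Ki}. So the homotopy fiber of $|\Col_\U(T)|\to|\Col_\U(T')|$ at $U$ is $\Conf_m(U_f)$. The same holds for $\Disk(M)$, and we conclude by induction.
\end{proof}

\paragraph{An obstruction.}
For $k\ge2$ and a poset $A$ over $\Pi_k$, put
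\[
\beta(A)=|A|\,\big/\,\big(|A_{>\hat0}|\cup|A_{<\hat1}|\big).
\]
For $A=\Pk_k(\U)$, this is a variant of the operadic bar construction (compare \cite{Ch}).

\begin{prop}\label{prop:bar}
Let $\U$ be nonempty and $k\ge2$. If $\gamma$ is an equivalence in arity $k$, then $\beta(\Pk_k(\U))\to\beta(\Pk_k(\Disk(M)))$ is a weak equivalence.
\end{prop}
\begin{proof}
The spaces of $k$-ary operations of $\E_M$ are nonempty. Inserting nullary operations, we see that all spaces of operations of $\Loc\U$ of arity $\le k$ are nonempty. In particular, all its colors are equivalent. Let $1\le m\le k$. Composing with a fixed operation of arity $k-m+1$, and then filling the new inputs with nullary operations, amounts to composing with an invertible unary operation. So $\gamma$ in arity $m$ is a retract of $\gamma$ in arity $k$, hence an equivalence. By Lemma \ref{lem:arity}, $\Loc\Pk_k(\U)\to\Loc\Pk_k(\Disk(M))$ is an equivalence over $\Pi_k$.

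For any $A$, left Kan extension along $A_{>\hat0}\subseteq A$ is extension by the empty space. By Lemma \ref{lem:kan}, $\Loc(A_{>\hat0})=(\Loc A)_{>\hat0}$. The dual argument applies to $A_{<\hat1}$, and the two together apply to the intersection. Localization preserves classifying spaces, so the four spaces that determine $\beta(A)$ depend only on $\Loc A\to\Pi_k$.
\end{proof}

\begin{cor}\label{cor:binary}
Under the same hypotheses, some binary tree with $k$ leaves has a $\U$-coloring.
\end{cor}
\begin{proof}
The partitions into intervals form a cube $Q\cong[1]^{k-1}$ in $\Pi_k$, and $\beta(Q)=S^{k-1}$. The complex $\beta(\Pi_k)$ has dimension $k-1$, so this sphere is nonzero in $H_{k-1}(\beta(\Pi_k))$. The cube lifts to $\Pk_k(\Disk(M))$: in a chart, label the block $\{i,\dots,j\}$ by $(i-1,j)\times\R^{n-1}$.

By Proposition \ref{prop:bar}, $\beta(\Pk_k(\U))\to\beta(\Pi_k)$ is nonzero on $H_{k-1}$. Hence some maximal chain of $\Pi_k$ lifts to $\Pk_k(\U)$. Each step of such a chain merges two blocks. Deleting the vertices with one child gives the required coloring.
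\end{proof}

\section{An inhomogeneous counterexample}\label{app:counter}

\begin{thm}\label{thm:counter}
There are a Hadamard $3$-manifold $M$ of bounded geometry and $R>0$ such that $\gamma\colon\Loc\D^{R,\infty}(M)\to\E_M\simeq\E_3$ is not an equivalence.
\end{thm}

We construct three mutually tangent balls whose contents fit only if the balls stay where they are. They produce a homology class that contradicts Proposition \ref{prop:bar}. Homology has coefficients in $\mathbb F_2$.

\paragraph{A singular model.}
Put $r_0=9/4$. Let $x_1,x_2,x_3\in\R^3$ be the vertices of a horizontal equilateral triangle with side $2r_0$ and center $0$. At $x_i$ use an orthonormal frame whose first vector $\nu_i$ points away from $0$ and whose third vector is vertical. Choose six distinct numbers $0<h_i'<h_i<\frac12$, and let $c_i>0$ satisfy $2c_i^2+h_i'^2=1$. Consider at $x_i$ the four unit vectors
\[
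\Big(-\sqrt{1-h_i^2},\,0,\,\pm h_i\Big),\qquad(c_i,c_i,h_i'),\qquad(c_i,-c_i,-h_i').
\]
For each such $u$, let $z=x_i+u/4$, and let $\ell$ be the horizontal line through $z$ orthogonal to $u$. Take the horizontal half-plane bounded by $\ell$ that contains $z+\nu_i$. The following facts are read off from the coordinates.
\begin{itemize}
\item[(a)] The twelve half-planes lie at distinct nonzero heights.
\item[(b)] A half-plane belonging to $x_i$ is at distance $>1$ from the other two vertices. It meets the four segments $[x_i,z]$ only in its own point $z$.
\item[(c)] The vector $m_i=-\frac{\sqrt3}2\nu_i$ is interior to the convex hull of the four vectors $u$. It is the average of the unit vectors from $x_i$ toward the other two vertices.
\end{itemize}

Cut $\R^3$ along each half-plane, and insert a flat wedge with edge $\ell$ and angle $(N+1)\pi$. We obtain a complete simply connected cone manifold $X$. Collapsing the wedges is a $1$-Lipschitz map $X\to\R^3$. By (a), a thin slab around the horizontal plane through $0$ keeps its euclidean metric. Put $q=4N$. A \emph{packing of $(x,r)$} is a $q$-tuple of points of $X$ at distance $\le r-1$ from $x$ and $\ge2$ from each other.

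\begin{lem}\label{lem:rigid}
The compact space $K_i$ of packings of $(x_i,r_0)$ is nonempty. For $N$ large there is $\varepsilon>0$ with the following property. If three pairs $(y_i,r_i)$ admit packings, $d(y_i,x_i)\le\varepsilon$, and $d(y_i,y_j)\ge r_i+r_j$ for $i\ne j$, then $(y_i,r_i)=(x_i,r_0)$ for all $i$.
\end{lem}
\begin{proof}
Use cylindrical coordinates $(a,\varphi,t)$ in a wedge, and call a point \emph{deep} if $\pi\le\varphi\le N\pi$. A straight segment that misses the axis sweeps an angle $<\pi$. So a shortest path from a deep point must meet $\ell$ before it leaves the wedge or changes $\varphi$ by $\pi$. By (b), $d(x_i,z)=\frac14$. Hence the points $(1,j\pi,0)$, $1\le j\le N$, of the four wedges at $x_i$ form a packing of $(x_i,r_0)$, where $t=0$ at $z$.

Let $(x,r)$ admit a packing, with $d(x,x_i)\le\varepsilon$. For a line $\ell$, let $b$ be its euclidean distance from $x$. We claim that
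\begin{equation}\label{eq:pin}
r\ge2+b\quad\text{for each of the four lines at }x_i.
\end{equation}
We may assume that $r\le r_0+\varepsilon$. The number of points of the packing that are not deep is bounded by a constant $C$ independent of $N$, since they lie in a fixed finite union of bounded convex euclidean pieces.

Measure $t$ from the foot of the perpendicular from $x$. The deep points of the packing in one wedge satisfy
\[
(b+a)^2+t^2\le(r-1)^2.
\]
Two of them with $tt'\ge0$ are at squared distance at most
\[
(a+a')^2+(t-t')^2\le(2a^2+t^2)+(2a'^2+t'^2).
\]
So at most two of them have $2a^2+t^2<2$. Put $b'=\min(b,\frac12)$. If $r<2+b'$, then every deep point has $a<1$ and
\[
t^2<(1-a)(2b'+1+a)\le2(1-a^2),
\]
so the wedge contains at most two deep points. This applies to the eight wedges at the other vertices, and to any wedge for which \eqref{eq:pin} fails.

In any wedge at $x_i$ we have $b\to\frac14$ as $\varepsilon\to0$, and the same inequalities force the deep points with $2a^2+t^2\ge2$ to approach $a=1$, $t=0$. Their angles then differ by at least $\pi-o(1)$. So for small $\varepsilon$ such a wedge contains at most $N+2$ deep points. A failure of \eqref{eq:pin} would give $4N\le3N+24+C$, which is false for large $N$.

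Write $v_i=y_i-x_i$. By \eqref{eq:pin} and (c), there is $\kappa>0$ such that
\[
r_i\ge r_0+\max_u\langle-v_i,u\rangle\ge r_0-\langle v_i,m_i\rangle+\kappa|v_i|.
\]
On the other hand, $\sum r_i$ is at most half the perimeter of the triangle $y_1y_2y_3$, which is
\[
3r_0-\sum\langle v_i,m_i\rangle+O\Big(\sum|v_i|^2\Big).
\]
For small $\varepsilon$ this forces $v_i=0$, and then $r_i=r_0$.
\end{proof}

\paragraph{Smoothing.}
Near each line, $X$ is the product of $\R$ with a flat cone of angle $>2\pi$. In a thin tube, replace the cone by $ds^2+f(s)^2d\vartheta^2$, with $f$ smooth and convex and $f(s)=s$ near $0$. The result $M$ is a Hadamard manifold of bounded geometry. We identify it with $X$ by a homeomorphism that is the identity outside the tubes. As the tubes shrink, the distance of $M$ converges to that of $X$ uniformly on compact sets.

For $\Omega\subseteq M$ open, let $\Hard(\Omega)$ be the poset of $q$-tuples of disjoint balls of radius $>R$ in $\Omega$. Let $\Ctr(\Omega)\subseteq M^q$ be the open set of their tuples of centers. By (SvK), the assignment
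\begin{equation}\label{eq:centers}
\big(B(y_j,s_j)\big)_j\longmapsto\prod_jB(y_j,s_j-R)
\end{equation}
gives a natural equivalence $|\Hard(\Omega)|\simeq\Ctr(\Omega)$.

If $K_i$ is disconnected, choose a neighborhood $O_i$ of it that is a disjoint union of two open sets, both meeting $K_i$. Otherwise let $O_i=M^q$. Call a triple of disjoint balls $B_i'$ \emph{trapped} if each $\Ctr(B_i')$ is nonempty and the center of $B_i'$ is within $\varepsilon$ of $x_i$. By Lemma \ref{lem:rigid} and compactness, the centers and radii of trapped triples converge to $(x_i,r_0)$ as $R\to1$ and the tubes shrink. So we can choose $R<1$, and then the tubes, such that the following statements hold.
\begin{itemize}
\item[(d)] $K_i\subseteq\Ctr(B_i)$, where $B_i=B(x_i,r_0)$.
\item[(e)] In a trapped triple, the centers are within $\varepsilon/2$ of the $x_i$, the radii are $<3R$, and $\Ctr(B_i')\subseteq O_i$.
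\item[(f)] No ball contains two members of a trapped triple and misses the third.
\end{itemize}
For (f), note that balls are convex, and that some horizontal segment joining two of the $B_i$ meets the third.

Let $Q_i\subseteq O_i$ consist of the tuples whose first three points do not lie on a geodesic. By the bound on the radii in (e), $\Ctr(B_i')\subseteq Q_i$ for every trapped triple.

\begin{lem}\label{lem:class}
There are disjoint discs $\Omega_i\supseteq B_i$, contained in a ball $V$, and classes $\alpha_i\in\widetilde H_*(\Ctr(B_i))$ that are nonzero in $Q_i$ and zero in $\Ctr(\Omega_i)$.
\end{lem}
\begin{proof}
If $K_i$ is disconnected, take the difference of two of its points in different parts of $O_i$. Suppose that $K_i$ is connected. Let $\xi,\xi'$ be the unit vectors at the first point of a tuple that point toward the second and the third. After trivializing $TM$, the orthogonal pair $(\xi+\xi',\xi-\xi')$ defines a map $Q_i\to SO(3)$. It turns the transposition $(23)$ into right multiplication by a half-turn. By (d), some path in $\Ctr(B_i)$ joins a point to its transpose. Follow it by the transposed path. The resulting loop is nonzero in $H_1(SO(3))$, because a lift of a half-turn to $SU(2)$ has square $-1$. Let $\alpha_i$ be its class.

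Let $W_i\subset T_0M=\R^3$ be the open convex cone of points closer to $x_i$ than to the other two vertices. The map $\exp_0^{-1}$ is $1$-Lipschitz, and $x_i$ is at distance $r_0$ from $\partial W_i$. So $B_i\subseteq\exp_0W_i$. For $\lambda\ge1$, the map $\delta_\lambda=\exp_0\circ\lambda\circ\exp_0^{-1}$ multiplies distances by at least $\lambda$. It follows that $\delta_\lambda$ sends $\Ctr(B_i)$ into $\Ctr(\exp_0W_i)$. For large $\lambda$, it does the same to any given compact subset of $\Conf_q(\exp_0W_i)$.

This configuration space is simply connected, and $\alpha_i$ has degree $\le1$. So $\alpha_i$ bounds there, and hence also in $\Ctr(\exp_0W_i)$. Take for $V$ a large ball centered at $0$, and put $\Omega_i=V\cap\exp_0W_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $k=3q$ and $\Pk=\Pk_k(\D^{R,\infty}(M))$. Divide $\{1,\dots,k\}$ into three groups of size $q$. Let $A_i$ be the poset obtained from $\Hard(\Omega_i)$ by adding one element $B_i$ above $\Hard(B_i)$. It lies over $\{\hat0<\hat1\}\subset\Pi_q$, and $|A_i|$ is the mapping cone of $|\Hard(B_i)|\to|\Hard(\Omega_i)|$. By Lemma \ref{lem:class}, $\alpha_i$ is the boundary of a class $\bar\alpha_i\in\widetilde H_{*}(A_i)$. Consider the map
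\[
A_1\times A_2\times A_3\times[1]\longrightarrow\Pk
\]
given by juxtaposition at $0$ and constant with value $V$ at $1$. Let $\omega\in\widetilde H_*(\beta(\Pk))$ be the image of the cross product of the $\bar\alpha_i$ with the relative fundamental class of $[1]$.

In $\Pk_k(\Disk(M))$, the map extends to the posets obtained by adding a top element $\Omega_i$ to each $A_i$. These are contractible, so the image of $\omega$ vanishes. By Proposition \ref{prop:bar}, it remains to prove that $\omega\ne0$.

Let $\tau$ be the chain $\hat0<\pi_1<\pi_2<\pi_3<\hat1$, where the blocks of $\pi_j$ are the first $j$ groups and singletons. Let $Y\subseteq\Pk_\tau$ consist of the lifts whose three balls over $\pi_3$ form a trapped triple. It has two properties.
\begin{itemize}
\item It is a union of components of $\Pk_\tau$. Indeed, for two comparable lifts, interpolate between their triples as in Lemma \ref{lem:space} and use (e).
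\item No element of $Y$ extends to a strictly finer chain. A new partition above $\pi_3$ contradicts (f). A new partition below $\pi_3$ forces one of the three radii to exceed $3R$, by two applications of \eqref{eq:add}, and this contradicts (e).
\end{itemize}

The realization of the Rezk nerve of a relative category is naturally equivalent to its classifying space. The skeletal filtration therefore gives a spectral sequence
\[
E^1_{p,*}=\bigoplus_{\tau'}H_*(\Pk_{\tau'})\ \Longrightarrow\ \widetilde H_{p+*}(\beta(\Pk)),
\]
where $\tau'$ runs over the strict chains of length $p$ from $\hat0$ to $\hat1$. By the two properties, removing $|Y|$ and the components that contain its degeneracies leaves a simplicial subspace of the Rezk nerve. The spectral sequence of the quotient by this subspace has the single column $E^1_{4,*}=H_*(Y)$. So a class of filtration $4$ is nonzero if it has an $E^1$-representative with nonzero component in $H_*(Y)$.

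The Rezk nerve preserves products, and $\bar\alpha_i$ is represented by $\alpha_i$ in filtration $1$. By Eilenberg--Zilber, $\omega$ is represented in filtration $4$ by a shuffle product. Exactly one shuffle lies over $\tau$. It contributes the image of $\alpha_1\times\alpha_2\times\alpha_3$ under the evident map $\prod_i\Hard(B_i)\to Y$.

Finally, applying \eqref{eq:centers} to the balls over $\hat0$ gives a homotopy class of maps $|Y|\to Q_1\times Q_2\times Q_3$. On $\prod_i|\Hard(B_i)|$ it restricts to the product of the inclusions $\Ctr(B_i)\subseteq Q_i$. By Lemma \ref{lem:class} and the K\"unneth formula, the image of $\alpha_1\times\alpha_2\times\alpha_3$ is nonzero. Hence $\omega\ne0$.
\end{proof}

\end{document}
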